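# Lipschitz curves without convergent difference quotients, and $L_1$ inside $\ell_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albiac, Ansorena and Wald proved that every nonlocally convex quasi-Banach space contains a nowhere differentiable Lipschitz curve. We determine exactly which quasi-Banach spaces contain a Lipschitz curve for which no sequence of difference quotients over shrinking intervals converges. The only exceptions are the finite-dimensional extensions of Banach spaces with the Radon–Nikodým property. We also show that in every nonlocally convex space the nowhere differentiable curves contain a dense open set for the Lipschitz quasi-norm. Finally, we characterize the separable Banach spaces that embed bi-Lipschitzly into $\ell_p$, $0<p<1$. They include $L_1$ and Hilbert space.

## 1. Introduction

All spaces are real. For a curve $F$ in a quasi-Banach space $X$, put
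$$\Delta F(s,t)=\frac{F(t)-F(s)}{t-s},\qquad \operatorname{Lip}(F)=\sup_{s\ne t}\|\Delta F(s,t)\|.$$
Lipschitz conditions refer to the quasi-distance $\|x-y\|$. We write $\operatorname{Lip}_0(J,X)$ for the space of Lipschitz curves on $J$ vanishing at $0$, with quasi-norm $\operatorname{Lip}$. RNP stands for the Radon–Nikodým property.

### Previous results

A Banach space has the RNP if and only if every Lipschitz curve in it is differentiable almost everywhere. It suffices that every such curve have a point of $\varepsilon$-differentiability for each $\varepsilon>0$ [BL, Theorem 5.21]. For quasi-Banach spaces, the best result I know is the following.

**Theorem (Albiac–Ansorena–Wald [AAW]).** *Every Lipschitz curve $\mathbb R\to X$ has a point of differentiability if and only if $X$ is isomorphic to a Banach space with the RNP.*

They also show that, for nonlocally convex $X$, the almost everywhere differentiable curves form a proper closed subspace of $\operatorname{Lip}_0(J,X)$.

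The main use of differentiation in this subject is to linearize embeddings. Linearization is known to fail for targets built from Lipschitz-free $p$-spaces [AK, AAC1, AAC2]. On the other hand, Lipschitz curves in $\ell_p$ are weakly differentiable almost everywhere [AA].

### New results

Define
$$\omega(F)=\inf_{v\in X}\ \lim_{r\to0}\ \inf_{0<|t-s|\le r}\|\Delta F(s,t)-v\|.$$
If $\omega(F)>0$, then no sequence $\Delta F(s_n,t_n)$ with $|t_n-s_n|\to0$ converges. In particular, $F$ has no one-sided, symmetric or approximate derivative anywhere. Moreover, no restriction of $F$ to a subset is differentiable at a non-isolated point of that subset.

**Theorem A.** *For a quasi-Banach space $X$, the following are equivalent.*

1. *There is a finite-dimensional subspace $E$ such that $X/E$ is isomorphic to a Banach space with the RNP.*
2. *For every Lipschitz $F:\mathbb R\to X$ and almost every $s$, each sequence $\Delta F(s,t_n)$ with $t_n\to s$ has a convergent subsequence.*
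3. *Every Lipschitz $F:\mathbb R\to X$ has at least one convergent sequence $\Delta F(s_n,t_n)$ with $|t_n-s_n|\to0$.*
4. *$\omega(F)=0$ for every Lipschitz $F:\mathbb R\to X$.*

*If these conditions hold, one can take $E=\bigcap_{x^*\in X^*}\ker x^*$. If they fail, there are bi-Lipschitz curves with $\omega(F)>0$ and distortion arbitrarily close to $1$.*

Thus, when $X^*$ separates points, one convergent sequence of difference quotients per curve already forces local convexity and the RNP.

The subspace $E$ cannot be omitted in general. Ribe's space [R] is not locally convex, but its quotient by a line is $\ell_1$. So no construction valid in all nonlocally convex spaces, such as that of [AAW], can always give $\omega(F)>0$.

**Theorem B.** *Let $X$ be a nonlocally convex quasi-Banach space.*

*(a) For $J=[0,1]$ or $J=\mathbb R$, the nowhere differentiable curves contain a dense open subset of $\operatorname{Lip}_0(J,X)$.*

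*(b) If no quotient of $X$ by a finite-dimensional subspace is locally convex, then $\{F:\omega(F)>0\}$ is dense and open in $\operatorname{Lip}_0([0,1],X)$.*

Part (b) applies whenever $X^*$ separates points or is trivial, for example to $\ell_p$, $H_p$ and $L_p$ with $p<1$. Theorems A and B(a) contain the theorem of [AAW], which is not used in the proofs.

The last theorem shows that linearization itself fails in $\ell_p$. Here $L_q=L_q[0,1]$.

**Theorem C.** *Let $0<p<1$. Let $(M,d)$ be a metric space such that $(M,d^\beta)$ embeds bi-Lipschitzly into $L_1$ for some $\beta\in(p,1]$. Then $(M,d)$ embeds bi-Lipschitzly into $(\ell_p,\|\cdot\|_p)$. Moreover:*

*(a) A separable Banach space embeds bi-Lipschitzly into $\ell_p$ if and only if it is linearly isomorphic to a subspace of $L_p$.*

*(b) For $0<q<\infty$, the space $\ell_q$ embeds bi-Lipschitzly into $\ell_p$ if and only if $q=p$ or $1\le q\le2$. The space $L_q$ does so if and only if $1\le q\le2$.*

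*(c) Every doubling metric space embeds bi-Lipschitzly into $\ell_p$.*

**Credit for methods.** Lemmas 2 and 3 follow the dyadic martingale method of Kalton [K], and I claim no novelty for them. Summing maps that live at different scales goes back to Assouad [As]. It is used in the nonlocally convex setting in [AAW] and [AAC1].

## 2. Preliminaries

By the Aoki–Rolewicz theorem we assume that $\|x+y\|^p\le\|x\|^p+\|y\|^p$ for some $0<p\le1$. The distortion in Theorem A refers to any such $p$-norm. All other assertions are invariant under renorming. Put
$$|x|_c=\inf\Big\{\sum_{i=1}^m\|u_i\|:x=\sum_{i=1}^m u_i\Big\},\qquad N=\{x:|x|_c=0\}.$$
Then $|\cdot|_c$ is the largest seminorm below $\|\cdot\|$, and $N=\bigcap_{x^*}\ker x^*$ by Hahn–Banach. The space $X$ is locally convex exactly when $|\cdot|_c$ is equivalent to $\|\cdot\|$.

We use two elementary facts about $\omega$. First,
$$|\omega(F)^p-\omega(G)^p|\le\operatorname{Lip}(F-G)^p,$$
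so $\{\omega>0\}$ is open. Second,
$$\liminf_{|t-s|\to0}\|\Delta F(s,t)-\Delta F(s_0,t_0)\|\ge\delta\ \text{ for all }s_0\ne t_0
\quad\Longrightarrow\quad\omega(F)^p\ge\delta^p/2. \tag{1}$$
Indeed, if $\omega(F)<\rho$, some ball of radius $\rho$ contains difference quotients over arbitrarily short intervals, so $\delta^p\le2\rho^p$. By (1), positivity of $\omega(F)$ persists when the target space is enlarged.

**Lemma 1.** *At least one of the following holds.*

*(α) $\dim N<\infty$, and $\operatorname{dist}(x,N)\le\kappa|x|_c$ for some $\kappa$ and all $x$. In this case $|\cdot|_c$ induces an equivalent complete norm on $X/N$.*

*(β) There is $c>0$ such that, for every finite-dimensional $E\subset X$ and every $\varepsilon>0$, some $x\in B_X$ satisfies $|x|_c<\varepsilon$ and $\operatorname{dist}(x,E)\ge c$.*

*Proof.* Suppose (α) fails. We first find $x_n\in B_X$ with $|x_n|_c\to0$ and with no convergent subsequence.

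If $\dim N=\infty$, use the noncompactness of $B_N$. Otherwise choose $x_n$ with $\operatorname{dist}(x_n,N)=1$ and $|x_n|_c\to0$, and subtract a nearest point of $N$ to get $\|x_n\|=1$. A subsequential limit would lie in $N$ and have distance $1$ from $N$, so there is none.

By completeness, a subsequence is $\delta$-separated for some $\delta>0$. Take $c>0$ with $2c^p<\delta^p$. Bounded subsets of $E$ are totally bounded, so only finitely many terms of this subsequence lie within $c$ of $E$. ∎

A *dyadic mean* is the arithmetic mean of a list whose length is a power of two. A *dyadic step function* $f:[0,1)\to X$ is constant on the dyadic intervals of some generation. Its integrals are finite sums. Let $\|f\|_*$ be the largest quasi-norm of an average of $f$ over a dyadic subinterval of $[0,1)$. Define $K$ by
$$K^p=2+\frac2{1-2^{-p}}.$$

**Lemma 2.**

*(a) If $x\in B_X$ is a dyadic mean of elements of $Y\subset B_X$, there is a $Y$-valued dyadic step function $f$ with $\int_0^1f=x$ and $\|f\|_*\le K$.*

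*(b) The primitive of the $1$-periodic extension of a dyadic step function $f$ is $K\|f\|_*$-Lipschitz.*

*(c) If $|x|_c<\varepsilon$, then $x$ is a dyadic mean of vectors of quasi-norm less than $\varepsilon$.*

*Proof.* (a) Repeat the given list $2^b$ times, obtaining $y_1,\dots,y_{2^n}$. Each tail $2^{-n}\sum_{k>a}y_k$ equals $\theta x$, for some $\theta\in[0,1]$, plus an error tending uniformly to zero as $b\to\infty$. So we may assume that
$$\Big\|2^{-n}\sum_{k>a}y_k\Big\|^p\le2\quad\text{for all }a.$$

Call a *state* an expression
$$w=2^{-n}\Big(\sum_{i=1}^m2^{j_i}z_i+\sum_{k>a}y_k\Big),$$
where $m\ge0$, $z_i\in Y$, the integers $j_i$ satisfy $j_1>\dots>j_{m-1}\ge j_m\ge0$, and $a=\sum_i2^{j_i}\le2^n$. Each exponent occurs at most twice, so $\|w\|\le K$.

We show that every state is the integral of a $Y$-valued dyadic step function with $\|f\|_*\le K$. The proof is by lexicographic induction on $(2^n-a,m)$.

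- Suppose $j_{m-1}=j_m=j$. Replace $2^jz_{m-1}+2^jz_m$ by $2^{j+1}z_{m-1}$ or by $2^{j+1}z_m$. This gives two states with the same $a$ and smaller $m$, whose midpoint is $w$. Place rescaled copies of their step functions on the two halves of $[0,1)$.
- Suppose the exponents are distinct and $a<2^n$. Setting $z_{m+1}=y_{a+1}$ and $j_{m+1}=0$ writes $w$ as a state with $a+1$ in place of $a$.
- Suppose the exponents are distinct and $a=2^n$. Then $w=z_1$, and a constant function works.

The vector $x$ is the state with $a=m=0$.

(b) An interval with dyadic rational endpoints and length $h\le1$ is a finite disjoint union of dyadic intervals, at most two of each length. The $p$-th powers of these lengths sum to at most $2h^p/(1-2^{-p})$. For a longer interval, first remove $\lfloor h\rfloor$ periods, whose integral has quasi-norm at most $h\|f\|_*$. The estimate follows, and it extends to all endpoints by continuity.

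(c) Write $x=\sum u_i$ with $\sum\|u_i\|<\varepsilon$. If $n$ is a large power of two, the integers $n_i=\lfloor n\|u_i\|/\varepsilon\rfloor+1$ have sum at most $n$. List each $nu_i/n_i$ exactly $n_i$ times, and pad with zeros to length $n$. ∎

**Lemma 3.** *Let $\|x\|\le1$, $|x|_c<\varepsilon\le1$ and $\rho>0$. There are $r>0$ and a curve $\gamma:\mathbb R\to X$, lying in a finite-dimensional subspace, such that $\gamma(0)=0$, $\operatorname{Lip}(\gamma)\le K^2$,*
$$\sup_u\|\gamma(u)-ux\|\le\rho,\qquad\text{and}\qquad\|\Delta\gamma(s,t)\|^p\le2\varepsilon^p\ \text{ for }0<|t-s|\le r.$$

*Proof.* Lemma 2(c) and (a) give a dyadic step function with integral $x$, with values of quasi-norm less than $\varepsilon$, and with $\|f\|_*\le K$. Let $\gamma_0$ be the primitive of its periodic extension. It is $K^2$-Lipschitz.

Over a sufficiently short interval, $\Delta\gamma_0$ is a convex combination of two values of $f$. Also, $\gamma_0(u)-ux$ is periodic and bounded. Take $\gamma(u)=\gamma_0(Ru)/R$ with $R$ large. ∎

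## 3. Proof of Theorem B

### A common construction

Fix a Lipschitz curve $G:J\to X$ and $\lambda>0$. Put $\varepsilon_k=2^{-k}$, $a_0=1$, $a_1=1/2$ and $a_2=1/8$.

At step $k\ge1$, the numbers $a_0,\dots,a_{k+1}$ and the curves $H_1,\dots,H_{k-1}$ are known. Using this information, we are free to choose

- vectors $x_k,x_k'\in B_X$ with $|x_k|_c,|x_k'|_c<\varepsilon_k$, and
- $1$-Lipschitz functions $\psi_k,\chi_k:J\to[-a_k,a_k]$.

Apply Lemma 3 to both vectors with $\varepsilon=\varepsilon_k$ and $\rho=\varepsilon_ka_{k+1}$. This gives curves $\gamma_k,\tilde\gamma_k$ and a common $r_k$. Put
$$H_k=\gamma_k\circ\psi_k+\tilde\gamma_k\circ\chi_k,\qquad L_k=\psi_kx_k+\chi_kx_k'.$$
Finish the step by choosing $a_{k+2}\le\min(r_k,\varepsilon_{k+2}a_{k+1})$, with $1/a_{k+2}$ a positive integer.

We have $\sup_t\|H_j(t)\|^p\le2K^{2p}a_j^p$, so $H=\sum_jH_j$ converges uniformly. For difference quotients over an interval of length $h$, Lemma 3 gives
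$$\begin{aligned}
\|\Delta H_j\|^p&\le2K^{2p}&&\text{always},\\
\|\Delta H_j\|^p&\le4\varepsilon_j^p&&\text{if }h\le a_{j+2},\\
\|\Delta H_j\|^p&\le4K^{2p}\varepsilon_j^p&&\text{if }h\ge a_{j-1},\\
\|\Delta H_j-\Delta L_j\|^p&\le4\varepsilon_j^p&&\text{if }h\ge a_{j+1}.
\end{aligned}$$
At most three indices $j$ satisfy $a_{j+2}<h<a_{j-1}$. Hence $\operatorname{Lip}(H)\le\Lambda$, where $\Lambda$ depends only on $p$.

Set $F=G+\lambda H$ and $F_k=G+\lambda\sum_{j<k}H_j$. Then $\operatorname{Lip}(F-G)\le\lambda\Lambda$. The last two estimates give
$$\Delta F=\Delta F_k+\lambda\Delta L_k+\lambda\Delta L_{k+1}+o(1)\qquad(a_{k+1}\le h\le a_k), \tag{2}$$
where the error tends to zero uniformly as $k\to\infty$. Subtracting a constant makes $F(0)=0$ without changing any difference quotient.

### Proof of (a)

For an interval $I=[a,b]\subset J$ with midpoint $m$, put $D_IF=\Delta F(a,m)-\Delta F(a,b)$. Define
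$$\tau(F)=\inf_{s\in J}\ \limsup_{I\ni s,\ |I|\to0}\|D_IF\|.$$
The upper limit vanishes at any point of differentiability. Also $|\tau(F)^p-\tau(G)^p|\le2\operatorname{Lip}(F-G)^p$. So $\{\tau>0\}$ is an open set of nowhere differentiable curves, and it remains to prove that it is dense.

Since $X$ is not locally convex, we can take $\|x_k\|=1$ at every step. Take $x_k'=0$ and $\chi_k=0$. For odd $k$, take $\psi_k=0$.

For even $k$, divide $J$ into consecutive closed intervals $I$ of length $a_k$. On each of them put $\psi_k=\sigma_I\operatorname{dist}(\cdot,\partial I)$, where the sign $\sigma_I$ is chosen so that
$$\|D_IF_k+\sigma_I\lambda x_k\|^p\ge(2\lambda)^p/2.$$
One of the two signs works, because the two candidate vectors differ by $2\lambda x_k$.

For these intervals, $D_IL_k=\sigma_Ix_k$ and $L_{k+1}=0$. Both $a_k$ and $a_k/2$ lie in $[a_{k+1},a_k]$. So (2) gives $\tau(F)^p\ge(2\lambda)^p/2$. Since $G$ and $\lambda$ were arbitrary, density follows. ∎

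### Proof of (b)

The hypothesis excludes (α). It therefore suffices to prove the following.

**Proposition 4.** *Assume (β). If $G(J)$ is relatively compact, the choices above can be made so that $\omega(F)>0$. In particular, taking $G=0$, there is a Lipschitz curve $F:\mathbb R\to X$ with $\omega(F)>0$.*

*Proof.* At step $k$, choose a finite-dimensional subspace $E_k\supset E_{k-1}$, where $E_0=0$. We require it to contain $x_j$, $x_j'$ and the range of $H_j$ for all $j<k$, and to satisfy
$$\operatorname{dist}(G(t),E_k)\le\varepsilon_ka_{k+1}\qquad(t\in J).$$
By (β), we can choose $x_k,x_k'$ with
$$\operatorname{dist}(x_k,E_k)\ge c,\qquad\operatorname{dist}(x_k',E_k+\mathbb Rx_k)\ge c.$$
Take $\psi_k(t)=a_k\cos(t/a_k)$ and $\chi_k(t)=a_k\sin(t/a_k)$.

Write $(v_1,v_2,v_3,v_4)=(x_k,x_k',x_{k+1},x_{k+1}')$. Each $v_i$ has distance at least $c$ from the span of $E_k$ and the preceding $v$'s. Let $D=\operatorname{dist}(\sum_{i\le4}\alpha_iv_i,E_k)$. Then $|\alpha_4|\le D/c$, and therefore
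$$\operatorname{dist}\Big(\sum_{i\le3}\alpha_iv_i,E_k\Big)^p\le(1+c^{-p})D^p.$$
Repeating this argument gives
$$D\ge c_1\max_i|\alpha_i|,\qquad c_1=c(1+c^{-p})^{-3/p}. \tag{3}$$

Now let $a_{k+1}\le h=|t-s|\le a_k$, and put $\theta=h/(2a_k)\le1/2$. Then
$$(\Delta\psi_k)^2+(\Delta\chi_k)^2=(\sin\theta/\theta)^2\ge1/2.$$
So one of the coefficients $\Delta\psi_k,\Delta\chi_k$ has modulus at least $1/2$. Moreover, $\operatorname{dist}(\Delta F_k,E_k)^p\le2\varepsilon_k^p$. By (2) and (3),
$$\operatorname{dist}(\Delta F(s,t),E_k)^p\ge(\lambda c_1/2)^p-o(1).$$

On the other hand, $\operatorname{dist}(\Delta F(s_0,t_0),E_k)\to0$ for each fixed pair $s_0\ne t_0$. So (1) applies with $\delta=\lambda c_1/2$. ∎

## 4. Proof of Theorem A

The main remaining case is (α) with $X/N$ failing the RNP. We build the curve directly in $X$, which avoids having to lift a given curve from $X/N$.

**Proposition 5.** *Suppose that $X$ is separable and satisfies (α), and that $W=X/N$ fails the RNP. Then some Lipschitz $F:\mathbb R\to X$ has $\omega(F)>0$.*

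*Proof.* Let $Q:X\to W$ be the quotient map, and norm $W$ by $|Qx|=|x|_c$. Each $w\in W$ has a lift of quasi-norm at most $\kappa|w|$.

Embed $W$ isometrically into $\ell_\infty$, whose norm we also denote by $|\cdot|$. This norm is lower semicontinuous for coordinatewise convergence. Integrals of $\ell_\infty$-valued functions are taken coordinatewise.

**Step 1: a derivative that stays away from $W$.** There is a $1$-Lipschitz $\varphi:[0,1]\to W$ that is not differentiable almost everywhere. Let $g:[0,1]\to B_{\ell_\infty}$ be its coordinatewise derivative, set to zero where undefined.

We have $\int_Ag\in W$ for intervals $A$. By approximation, the same holds for all measurable $A$.

If $g(t)\in W$ almost everywhere, then $g$ would be strongly measurable by Pettis' theorem. The curve $\varphi$ would be its Bochner primitive, and so would be differentiable almost everywhere. Hence the measurable function $\operatorname{dist}(g(\cdot),W)$ is positive on a set of positive measure.

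By Lusin's theorem, there are $\delta\in(0,1]$ and a compact set $C$ of positive measure such that $g|_C$ is coordinatewise continuous and
$$\operatorname{dist}(g(t),W)\ge\delta\qquad(t\in C).$$
Put $\eta=\delta^2/24$ and $R=(\kappa^p+1)^{1/p}$.

**Step 2: a curve in $X$.** Let $\mathcal P_n$ consist of the sets $C\cap I$ of positive measure, where $I$ is a closed dyadic interval of length $2^{-n}$. For $P\in\mathcal P_n$, let $w_P\in B_W$ be the average of $g$ over $P$. It is a convex combination of the vectors $w_{P'}$ with $P'\in\mathcal P_{n+1}$ and $P'\subset P$. Call these sets $P'$ the children of $P$.

*Claim.* If $\|x\|\le R$ and $|Qx-w_P|<\eta$, then $x$ is a dyadic mean of vectors $y$, each satisfying $\|y\|\le R$ and $|Qy-w_{P'}|<\eta$ for some child $P'$.

To prove this, approximate the convex weights by dyadic rationals. We get a list of children $P^1,\dots,P^{2^b}$ such that the mean of the $w_{P^i}$ is at distance less than $\eta$ from $Qx$. Lift $w_{P^i}$ to $u_i\in\kappa B_X$. The vector $z=x-2^{-b}\sum u_i$ has $|z|_c<\eta$. By Lemma 2(c), it is a dyadic mean of vectors $z_j$ with $\|z_j\|<\eta$. The vectors $u_i+z_j$ prove the claim.

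Start with the constant function $f_0$ equal to a lift of $w_C$ in $\kappa B_X$. Apply the claim and Lemma 2(a), scaled by $R$, repeatedly on each step. We obtain integers $0=m_0<m_1<\cdots$, functions $f_n:[0,1)\to RB_X$, and labels $P_n(u)\in\mathcal P_n$ with these properties:

- $f_n$ and $P_n$ are constant on each dyadic interval of generation $m_n$;
- $f_{n+1}$ and $f_n$ have the same integral over each such interval;
- $P_{n+1}(u)\subset P_n(u)$ and $|Qf_n(u)-w_{P_n(u)}|<\eta$;
- $\|f_n\|_*\le KR$.

Extend everything $1$-periodically. By Lemma 2(b), the primitives $t\mapsto\int_0^tf_n$ are $K^2R$-Lipschitz. They are eventually constant in $n$ at each dyadic rational. So they converge pointwise to a Lipschitz curve $\Phi:\mathbb R\to X$ with $\Phi(t+1)=\Phi(t)+\Phi(1)$.

Let $\pi(u)\in C$ be the unique point of $\bigcap_nP_n(u)$. The function $\pi$ is a uniform limit of periodic step functions. It therefore has one-sided limits everywhere, and it is continuous outside a countable set $S$.

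Put $h=g\circ\pi$. Then $h$ has coordinatewise one-sided limits $h(s\pm)\in g(C)$, and it is coordinatewise continuous outside $S$. Also $w_{P_n(u)}\to h(u)$ coordinatewise. By bounded convergence,
$$\Big|Q\Phi(t)-Q\Phi(s)-\int_s^th\Big|\le\eta|t-s|. \tag{4}$$

**Step 3: preventing cancellation at the jumps.** A convex combination of $h(s-)$ and $h(s+)$ might lie in $W$. We deal with this by adding a translate of $\Phi$.

Let $Z\subset\ell_\infty$ be the closed span of $W$ and all the vectors $h(s\pm)$ with $s\in S$. It is separable. We claim that
$$\operatorname{dist}(h(t),Z)\ge\delta/3\quad\text{for almost every }t. \tag{5}$$
Otherwise, by separability, there are $z\in Z$ and a bounded set $A$ of positive measure on which $|h-z|<\delta/3$. The average of $h$ over $A$ is within $\delta/3$ of $z$. It is also within $\eta$ of $W$, by (4) and approximation of $A$ by finite unions of intervals. Thus $\operatorname{dist}(h(t),W)\le2\delta/3+\eta<\delta$ on $A$, which is a contradiction.

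Since $S$ is countable, (5) gives $a\in\mathbb R$ such that, for every $s\in S$,
$$s+a\notin S\qquad\text{and}\qquad\operatorname{dist}(h(s+a),Z)\ge\delta/3.$$
Define
$$F(t)=\Phi(t)+\tfrac\delta2\Phi(t+a).$$

Let $s_n<t_n$ with $t_n-s_n\to0$. By periodicity, after passing to a subsequence we may assume that $s_n,t_n\to s$. Along a further subsequence, the averages of $h+\frac\delta2h(\cdot+a)$ over $[s_n,t_n]$ converge coordinatewise to a vector
$$\xi=\xi_1+\tfrac\delta2\xi_2.$$
Here $\xi_1$ is a convex combination of $h(s\pm)$, and $\xi_2$ is a convex combination of $h((s+a)\pm)$. There are two cases.

- If $s\notin S$, then $\xi_1=h(s)$ and $|\xi_2|\le1$. Hence $\operatorname{dist}(\xi,W)\ge\delta/2$.
- If $s\in S$, then $\xi_1\in Z$ and $\xi_2=h(s+a)$. Hence $\operatorname{dist}(\xi,W)\ge\operatorname{dist}(\xi,Z)\ge\delta^2/6$.

By (4) and lower semicontinuity, along this subsequence every $v\in X$ satisfies
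$$\liminf_n\|\Delta F(s_n,t_n)-v\|\ge|\xi-Qv|-2\eta\ge\delta^2/12.$$
The original sequence was arbitrary, so $\omega(F)\ge\delta^2/12$. ∎

**Proof of Theorem A.** *1 implies 2.* Let $Q:X\to X/E$ be the quotient map. The curve $QF$ is differentiable at almost every $s$. At such a point, write its derivative as $Qv$. If $t_n\to s$, there are $e_n\in E$ with $\Delta F(s,t_n)-v-e_n\to0$. The sequence $(e_n)$ is bounded, so it has a convergent subsequence.

*2 implies 3, and 3 implies 4.* These are immediate.

*4 implies 1.* By Lemma 1 and Proposition 4, condition (α) holds. We show that $X/N$ has the RNP, which gives condition 1 with $E=N$.

Suppose not. Then $X/N$ has a separable closed subspace $W_0$ without the RNP. Its preimage $X_0\subset X$ is separable, and by (1) it inherits condition 4. So $X_0$ also satisfies (α), with its own subspace $N_0\subset N$.

The Banach space $X_0/N_0$ has a quotient isomorphic to $W_0$, with finite-dimensional kernel $N/N_0$. It therefore contains a copy of $W_0$ and fails the RNP. Proposition 5 now contradicts condition 4 for $X_0$.

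*The last assertion.* Suppose $\omega(F)>0$ and $\|e\|=1$. The curve $\tilde F(t)=te+\lambda F(t)$ satisfies
$$\omega(\tilde F)=\lambda\omega(F),\qquad\big|\|\Delta\tilde F\|^p-1\big|\le\lambda^p\operatorname{Lip}(F)^p.$$
Take $\lambda>0$ small. ∎

## 5. Proof of Theorem C

We first embed $L_1$ into $\ell_1$ at a single scale. The proof combines the standard Poisson parity construction with the Mazur map, applied to Haar coefficients.

**Lemma 6.** *For each $1<q<\infty$, there are a constant $C_q$ and a map $U$ from $L_1$ into the unit sphere of $\ell_1$ such that*
$$1-e^{-2\|f-g\|_1}\le\|U(f)-U(g)\|_1\le C_q\|f-g\|_1^{1/q}.$$

*Proof.* Let $\Pi$ be a Poisson point process on $[0,1]\times\mathbb R$ with Lebesgue intensity, realized on the probability space $[0,1]$. Put
$$A_f=\{(u,y):0<y\le f(u)\text{ or }f(u)<y\le0\},\qquad\phi_f=(-1)^{\Pi(A_f)}.$$
The set $A_f\triangle A_g$ has measure $\|f-g\|_1$. Hence
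$$\theta:=\mathbb P(\phi_f\ne\phi_g)=\tfrac12\big(1-e^{-2\|f-g\|_1}\big)\le\|f-g\|_1.$$

Let $c_n(\phi)$ be the coefficients of $\phi$ in the orthonormal Haar basis. Define
$$U(f)=\big(c_n(\phi_f)\,|c_n(\phi_f)|\big)_n.$$
Parseval's identity gives $\|U(f)\|_1=1$. For real $a,b$,
$$\tfrac12(a-b)^2\le\big|a|a|-b|b|\big|\le|a-b|(|a|+|b|).$$
The left inequality gives $\|U(f)-U(g)\|_1\ge\frac12\|\phi_f-\phi_g\|_2^2=2\theta$.

By Paley's theorem, the Haar basis is unconditional in $L_q$, with some constant $K_q$. Choosing signs and applying Hölder's inequality, we obtain
$$\sum_n|c_n(u)c_n(v)|\le K_q\|u\|_q\|v\|_\infty.$$
Apply this with $u=\phi_f-\phi_g$ and with $v=\phi_f$, then $v=\phi_g$. Since $\|u\|_q=2\theta^{1/q}$, the right inequality gives $\|U(f)-U(g)\|_1\le4K_q\theta^{1/q}$. ∎

### The embedding

Fix $x_0\in M$ and a map $j:M\to L_1$ with
$$d(x,y)^\beta\le\|j(x)-j(y)\|_1\le D\,d(x,y)^\beta.$$
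Choose $q>1$ so that $\alpha:=\beta/q>p$. Note that $\alpha<1$. Below, $d$ abbreviates $d(x,y)$.

**Step 1: embed $(M,d^p)$ into $\ell_1$.** For $k\in\mathbb Z$, put
$$V_k(x)=2^{kp}\big(U(2^{-k\beta}j(x))-U(2^{-k\beta}j(x_0))\big).$$
By Lemma 6,
$$\|V_k(x)-V_k(y)\|_1\le C\,2^{kp}\min\{1,(2^{-k}d)^\alpha\}.$$
When $2^k\le d$, the left side is at least $(1-e^{-2})2^{kp}$.

Since $0<p<\alpha$, the upper bounds sum over $k$ to at most a constant times $d^p$. For the lower bound, use the $k$ with $2^k\le d<2^{k+1}$. Thus $u=\bigoplus_kV_k$ maps $M$ into $\ell_1$ and satisfies
$$b\,d^p\le\|u(x)-u(y)\|_1\le B\,d^p$$
for some $b,B>0$. Each scalar coordinate $u_n$ is $\alpha$-Hölder, with some constant $A_n>0$.

**Step 2: make each coordinate Lipschitz.** For $\tau_n>0$, put $\lambda_n=A_n\tau_n^{\alpha-1}$ and
$$\tilde u_n(x)=\inf_{z\in M}\big(u_n(z)+\lambda_nd(x,z)\big).$$
Since $A_nt^\alpha-\lambda_nt\le A_n\tau_n^\alpha$ for all $t\ge0$, the error $e_n=u_n-\tilde u_n$ satisfies $0\le e_n\le A_n\tau_n^\alpha$. The triangle inequality in $M$ makes $\tilde u_n$ a $\lambda_n$-Lipschitz function.

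We claim that
$$|e_n(x)-e_n(y)|\le2A_n\tau_n^{\alpha-p}d^p.$$
For $d\ge\tau_n$, this follows from the uniform bound on $e_n$. For $d\le\tau_n$, it follows from the bound $A_nd^\alpha+\lambda_nd$.

Choose the $\tau_n$ so that $\sum_n2A_n\tau_n^{\alpha-p}\le b/2$, and put $v_n=\tilde u_n-\tilde u_n(x_0)$. Then $v=(v_n)$ satisfies
$$\tfrac b2\,d^p\le\|v(x)-v(y)\|_1\le\big(B+\tfrac b2\big)d^p. \tag{6}$$
We will not need any bound on the constants $\lambda_n$.

**Step 3: pass to $\ell_p$.** For $\eta>0$, define the polygonal curve $\Gamma_\eta:\mathbb R\to\ell_p(\mathbb Z)$ by
$$\Gamma_\eta(t)=\eta^{1/p-1}\Big(\int_0^t\mathbf 1_{[i\eta,(i+1)\eta)}\Big)_{i\in\mathbb Z}.$$
For $s<t$, let $l_i$ be the length of $[s,t]\cap[i\eta,(i+1)\eta)$. Then
$$\|\Gamma_\eta(t)-\Gamma_\eta(s)\|_p^p=\sum_i\eta^{1-p}l_i^p.$$
Each term is at least $l_i$, with equality for all but at most two indices. Hence
$$|t-s|\le\|\Gamma_\eta(t)-\Gamma_\eta(s)\|_p^p\le|t-s|+2\eta^{1-p}|t-s|^p.$$

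Choose $\eta_n>0$ with $\sum_n2\eta_n^{1-p}\lambda_n^p\le1$, and put $\Psi(x)=\bigoplus_n\Gamma_{\eta_n}(v_n(x))$. Then $\Psi(x_0)=0$ and
$$\|v(x)-v(y)\|_1\le\|\Psi(x)-\Psi(y)\|_p^p\le\|v(x)-v(y)\|_1+d^p.$$
By (6), $\Psi$ is a bi-Lipschitz embedding of $(M,d)$ into $\ell_p$. ∎

### Proof of (a)

We use the theorems of Aharoni–Maurey–Mityagin and Nikishin in the following form; see [AMM] and [BL, Chapter 8]. For a separable Banach space $Y$, these conditions are equivalent:

- $Y$ is uniformly homeomorphic to a subset of Hilbert space;
- $Y$ is isomorphic to a subspace of $L_r$ for some $r\in(0,1)$;
- $Y$ is isomorphic to a subspace of $L_r$ for every $r\in(0,1)$.

By Schoenberg's theorem, $(\ell_p,\|x-y\|_p^{p/2})$ is isometric to a subset of Hilbert space. So a separable Banach space that embeds bi-Lipschitzly into $\ell_p$ embeds linearly into $L_p$.

Conversely, if $Y$ embeds linearly into $L_p$, then it embeds linearly into $L_\beta$ for some $\beta\in(p,1)$. By scaling,
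$$\int_{\mathbb R}|e^{i\xi s}-e^{i\xi t}|\,|\xi|^{-1-\beta}\,d\xi=c_\beta|s-t|^\beta,\qquad0<c_\beta<\infty.$$
Therefore $f\mapsto(e^{i\xi f(u)}-1)|\xi|^{-1-\beta}$ embeds $(L_\beta,\|f-g\|_\beta^\beta)$ bi-Lipschitzly into complex $L_1([0,1]\times\mathbb R)$. As a real space, this is isomorphic to $L_1$. The embedding theorem just proved now applies to $Y$. ∎

### Proof of (b)

For $1\le q\le2$, both $\ell_q$ and $L_q$ embed linearly into $L_1$, so the embedding theorem applies with $\beta=1$. For $q>2$, neither embeds uniformly into Hilbert space [AMM], so neither embeds bi-Lipschitzly into $\ell_p$.

Let $q<1$. Every $f\in L_q$ is a sum of $n$ functions of quasi-norm $n^{-1/q}\|f\|_q$. So every real Lipschitz function on $L_q$ is constant, and $L_q$ does not embed into $\ell_p$.

Finally, suppose that $q<1$ and that $F:\ell_q\to\ell_p$ satisfies
$$a\|x-y\|_q^p\le\|F(x)-F(y)\|_p^p\le b\|x-y\|_q^p,\qquad a>0.$$
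Take disjointly supported vectors $z_n$, where $z_n$ is $n^{-1/q}$ times a sum of $n$ unit vectors. Then $\|z_n\|_q=1$. Adding these $n$ terms one at a time shows that, for fixed $x$, every coordinate of $F(x+z_n)-F(x)$ is $O(n^{1-1/q})$. So these coordinates tend to zero.

If $y_n\to0$ coordinatewise in $\ell_p$, dominated convergence gives
$$\|w+y_n\|_p^p-\|y_n\|_p^p\to\|w\|_p^p\qquad(w\in\ell_p).$$
For each $k$, we can therefore choose $n_1<\dots<n_k$ successively so that
$$ak-1\le\|F(z_{n_1}+\dots+z_{n_k})-F(0)\|_p^p\le bk+1.$$
The same quantity lies between $ak^{p/q}$ and $bk^{p/q}$. Letting $k\to\infty$ forces $q=p$. ∎

### Proof of (c)

By Assouad's theorem [As], if $M$ is doubling and $0<\beta<1$, then $(M,d^\beta)$ embeds bi-Lipschitzly into some $\mathbb R^n$, and hence into $L_1$. Take $\beta\in(p,1)$. ∎
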